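\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ot}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\rst}{r_{\mathrm{st}}}

\begin{document}

\title[Quotient Poisson structures and the group cocycle]
{Quotient Poisson structures and the cocycle of a Poisson Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
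Let $Q_1,\ldots,Q_n$ be closed Poisson Lie subgroups of a Poisson Lie group $G$. Lu and Mouquin expressed the quotient Poisson structure on $G\times_{Q_1}\cdots\times_{Q_{n-1}}G/Q_n$ through quasitriangular $r$-matrices on direct product Lie algebras. We derive both parts of their theorem from one telescoping sum for the group cocycle of $G$. The computation treats all $n$ at once, shows along the way that the quotient Poisson structure exists, and uses no twists, polyubles, or fusion products.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

\subsection{Introduction}
This note gives a short proof of the main theorem of J.-H. Lu and V. Mouquin in \cite{LM}, which describes certain Poisson structures on products of homogeneous spaces by means of $r$-matrices. For products of flag varieties, that description underlies the study of symplectic leaves in \cite{LM2} and the Poisson isomorphisms in \cite{DKY}. The $r$-matrices in question are the following (see \S\ref{ss-notation} for notation).

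\begin{definition}[{\cite[\S6.1]{LM}}]\label{de-rn}
For a Lie algebra $\fa$, an element $r=\sum_i u_i\ot v_i$ of $\fa\ot\fa$, and $n\geq1$, set
\[
r^{(n)}=(r,\,-r^{21},\,r,\,-r^{21},\,\ldots)-\sum_{1\leq j<k\leq n}\ \sum_i\,(v_i)_j\wedge(u_i)_k\ \in\ \fa^n\ot\fa^n .
\]
\end{definition}

\subsection{The theorem of Lu and Mouquin}\label{ss-theorem}
Let $(G,\pi_G)$ be a Poisson Lie group with Lie bialgebra $(\g,\delta_\g)$, and let $Q_1,\ldots,Q_n$ be closed Poisson Lie subgroups with Lie algebras $\q_1,\ldots,\q_n$. Denote by
\[
\varpi_Z:\ G^n\longrightarrow Z=G\times_{Q_1}\cdots\times_{Q_{n-1}}G/Q_n
\]
the quotient map for the action
\[
(g_1,\ldots,g_n)\cdot(q_1,\ldots,q_n)=(g_1q_1,\ q_1^{-1}g_2q_2,\ \ldots,\ q_{n-1}^{-1}g_nq_n),\qquad q_j\in Q_j .
\]
In the coordinates $h_j=g_1\cdots g_j$ on $G^n$ this action is $h_j\mapsto h_jq_j$, so there is a diffeomorphism
\[
J_Z:\ Z\longrightarrow Y=G/Q_1\times\cdots\times G/Q_n,\qquad \varpi_Z(g_1,\ldots,g_n)\longmapsto(h_1Q_1,\ldots,h_nQ_n).
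\]
On each factor of $Y$, the Lie algebra $\g$ acts by left translation, and its double $\fd=\g\oplus\g^*$ acts by \eqref{eq-sigma} below. Let $\lam$ and $\sigma$ be the resulting actions of $\g^n$ and $\fd^n$ on $Y$, and let $r_\fd$ be the canonical $r$-matrix \eqref{eq-rd} on $\fd$.

\begin{theorem}[{\cite[Theorem 1.2]{LM}}]\label{th-main}
The product Poisson structure $\pi_G^n$ on $G^n$ projects to a Poisson structure $\pi_Z$ on $Z$, and the following hold.

1) One has $J_Z(\pi_Z)=-\sigma\bigl(r_\fd^{(n)}\bigr)$.

2) Suppose that $G$ is connected and that $r$ is a quasitriangular structure of $(\g,\delta_\g)$ with $\mathrm{Im}(r_+)\subset\q_j$ for every $j$. Then $J_Z(\pi_Z)=-\lam\bigl(r^{(n)}\bigr)$.
\end{theorem}

In \cite{LM}, part 2) is stated for $Q_1=\cdots=Q_n$, and connectedness of $G$ is a standing assumption in the proofs of both parts (see \S7.2 and \S8.1 there). Connectedness cannot be dropped from 2), by Remark \ref{re-connected}.

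The proof, given in \S\ref{s-proof}, compares the two sides as $n\times n$ matrices of blocks. By skew-symmetry, only the $(j,k)$ blocks with $j\geq k$ matter. On the left hand side such a block is the image of a sum that telescopes to $\eta(h_k)$, where $\eta:G\to\wedge^2\g$ is the cocycle of $\pi_G$. Expanding $\eta(h_k)$ in a basis gives 1), and writing it as $\Ad_{h_k}r-r$ gives 2).

\subsection{Earlier work}
In \cite{LM}, the structure $\pi_Z$ is constructed by repeated reduction by coisotropic subgroups. Part 1) is proved by induction on $n$: one identifies $G\times_QM$, for a Poisson $G$-space $M$, with a two-fold mixed product, and then regroups an $n$-fold fusion product as a two-fold one \cite[Lemma 7.7, Remark 6.10, Theorem 7.8]{LM}. These products are built from twists of Lie bialgebras and from polyubles. Part 2) is deduced from 1) by computing dressing vector fields and passing through the space $G\times_Q\cdots\times_QG$ \cite[Propositions 7.5 and 8.1]{LM}. None of these intermediate results is needed here, and our proof of 2) does not involve the double.

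Related spaces of flags are identified with mixed products by Lu, Mouquin, and Yu \cite[Appendix A]{LMY}. \'Alvarez relates such examples to moduli spaces of flat bundles \cite{A1}, and obtains mixed products from fibred products of Lie algebroids \cite{A2}. We know of no earlier proof of Theorem \ref{th-main} in its full generality other than the one in \cite{LM}.

The ingredients used below have precedents. The cocycle $\eta$ goes back to Drinfeld \cite{D1} (see also \cite{LW}). Summing the contributions of the factors $g_i$ is the classical way to compute brackets of transition matrices in lattice models \cite{FT,STS}, and for two factors Lemma \ref{le-key} is essentially \cite[Lemma 7.6]{LM}. The two ways of rewriting $\eta$ occur for $n=1$ in \cite[\S7.1]{LM}. The simplification comes from carrying out these computations directly on the blocks with $j\geq k$, where they are no harder for general $n$ than for $n=1$.

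\subsection{Notation}\label{ss-notation}
Everything is finite dimensional, and either real and smooth or complex and holomorphic. Signs are as in \cite{LM}. Thus $u\wedge v=u\ot v-v\ot u$, and for $A=\sum_iu_i\ot v_i$ we write
\[
A^{21}=\sum_iv_i\ot u_i,\qquad A^\#(\xi)=\sum_i\langle\xi,u_i\rangle v_i .
\]
A linear map acts on tensors factor by factor, and a map of manifolds acts on tensors through its differential. Right translation by $g\in G$ is denoted by $R_g$, and $A^L$ and $A^R$ are the left and right invariant extensions of a tensor $A$ at $e\in G$.

Let $V=V_1\oplus\cdots\oplus V_n$. We write $(u)_j$ for $u\in V_j$ viewed in $V$. The component of $A\in V\ot V$ in $V_j\ot V_k$ is called a \emph{block} of $A$ and denoted by $A_{[j,k]}$, and similarly for $V^{\ot3}$. Finally, $(A_1,\ldots,A_n)\in V\ot V$ has diagonal blocks $A_j\in V_j\ot V_j$ and all other blocks zero.

\section{Background on Poisson Lie groups and $r$-matrices}\label{s-review}

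The material in this section is standard. Two classical facts are quoted without proof: the double is a quasitriangular Lie bialgebra, and $\sigma$ is a Lie algebra action. They explain the terminology of Theorem \ref{th-main}, but are not used in its proof.

\subsection{The cocycle of a Poisson Lie group}
Define $\eta:G\to\wedge^2\g$ by $\pi_G(g)=R_g\eta(g)$. The condition that multiplication in $G$ be a Poisson map reads
\begin{equation}\label{eq-cocycle}
\eta(gh)=\eta(g)+\Ad_g\eta(h),\qquad g,h\in G .
\end{equation}
In particular $\eta(e)=0$. The co-bracket of $\g$ is $\delta_\g=d_e\eta$. A closed Lie subgroup $Q$ with Lie algebra $\q$ is a Poisson Lie subgroup when $\pi_G$ is tangent to it, that is, when $\eta(Q)\subset\wedge^2\q$.

\begin{lemma}\label{le-coboundary}
If $G$ is connected and $r\in\g\ot\g$ satisfies $\delta_\g(x)=\ad_xr$ for all $x\in\g$, then $\eta(g)=\Ad_gr-r$ for all $g\in G$.
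\end{lemma}

\begin{proof}
The difference of the two sides satisfies \eqref{eq-cocycle}, and both it and its differential vanish at $e$. Differentiating \eqref{eq-cocycle} in $h$ at $h=e$ shows that its differential vanishes everywhere.
\end{proof}

\subsection{Quasitriangular $r$-matrices and the double}
For a Lie algebra $\fa$ and $a,b,c\in\fa\ot\fa$, put, in the usual leg notation,
\[
C(a,b,c)=[a_{12},b_{13}]+[a_{12},c_{23}]+[b_{13},c_{23}]\in\fa^{\ot3},\qquad \CYB(a)=C(a,a,a).
\]
One calls $r\in\fa\ot\fa$ a \emph{quasitriangular $r$-matrix} if $r+r^{21}$ is ad-invariant and $\CYB(r)=0$. When $\fa=\g$ and also $\delta_\g(x)=\ad_xr$ for all $x$, it is a \emph{quasitriangular structure} of $(\g,\delta_\g)$. One writes $r_+=r^\#$, so $\mathrm{Im}(r_+)\subset\q$ means that $r\in\g\ot\q$.

The \emph{double} $\fd=\g\oplus\g^*$ carries the unique Lie bracket that restricts to the bracket of $\g$ and to the bracket $\delta_\g^*$ of $\g^*$, and leaves the natural symmetric pairing invariant. For dual bases $\{x_i\}$ of $\g$ and $\{\xi_i\}$ of $\g^*$, the element
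\begin{equation}\label{eq-rd}
r_\fd=\sum_ix_i\ot\xi_i
\end{equation}
is a quasitriangular $r$-matrix on $\fd$ \cite{D2}.

\subsection{The actions on $G/Q$}
Let $Q$ be a closed Poisson Lie subgroup with Lie algebra $\q$, and let $y=hQ$. The map
\[
\lam_y:\ \g\longrightarrow T_y(G/Q),\qquad \lam_y(x)=\tfrac{d}{dt}\big|_{t=0}\exp(tx)\,y,
\]
has kernel $\Ad_h\q$. Define
\begin{equation}\label{eq-sigma}
\sigma_y:\ \fd\longrightarrow T_y(G/Q),\qquad \sigma_y(x+\xi)=\lam_y\bigl(x-\eta(h)^\#(\xi)\bigr),\qquad x\in\g,\ \xi\in\g^*.
\end{equation}
This does not depend on the representative $h$, because for $q\in Q$ the difference $\eta(hq)-\eta(h)=\Ad_h\eta(q)$ lies in $\wedge^2(\ker\lam_y)$.

The vector field $y\mapsto\sigma_y(x+\xi)$ is the projection of $x^R-\pi_G^\#(\xi^R)$ to $G/Q$, which is the definition used in \cite[\S7.1]{LM}. The map $x+\xi\mapsto x^R-\pi_G^\#(\xi^R)$ combines left translation with the dressing action, and is a Lie algebra anti-homomorphism from $\fd$ to the vector fields on $G$ \cite{STS,LW}. So \eqref{eq-sigma} is a left action of $\fd$ on $G/Q$. At a point $(y_1,\ldots,y_n)\in Y$, the actions in Theorem \ref{th-main} are $\lam_{y_1}\oplus\cdots\oplus\lam_{y_n}$ and $\sigma_{y_1}\oplus\cdots\oplus\sigma_{y_n}$.

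\section{The blocks of $r^{(n)}$}\label{s-blocks}

\subsection{Recognizing the image of $r^{(n)}$}
Let $r\in\fa\ot\fa$. Expanding the wedge products in Definition \ref{de-rn} gives
\begin{equation}\label{eq-blocks}
r^{(n)}_{[j,k]}=
\begin{cases}
r,&\text{if $j>k$, or $j=k$ is odd},\\
-r^{21},&\text{if $j<k$, or $j=k$ is even}.
\end{cases}
\end{equation}

\begin{lemma}\label{le-skew}
Let $\phi_j:\fa\to V_j$, $1\leq j\leq n$, be linear maps with direct sum $\phi$. If $\Pi\in\wedge^2(V_1\oplus\cdots\oplus V_n)$ satisfies $\Pi_{[j,k]}=-(\phi_j\ot\phi_k)(r)$ for all $j\geq k$, then $\Pi=-\phi(r^{(n)})$.
\end{lemma}

\begin{proof}
For $j\leq k$, skew-symmetry gives $\Pi_{[j,k]}=-(\Pi_{[k,j]})^{21}=-(\phi_j\ot\phi_k)(-r^{21})$. In particular, both expressions are valid when $j=k$. Now compare with \eqref{eq-blocks}.
\end{proof}

\subsection{The Yang--Baxter equation for $r^{(n)}$}
The next proposition is not needed in \S\ref{s-proof}. We include it because it shows that the tensors in Theorem \ref{th-main} are quasitriangular $r$-matrices. It is proved in \cite[Theorem 6.2]{LM} using polyubles. The identity \eqref{eq-transitive} and the transitivity condition used below are due to Berenstein, Greenstein, and Li \cite{BGL}, who prove more general results.

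\begin{proposition}\label{pr-cybe}
If $r$ is a quasitriangular $r$-matrix on $\fa$, then so is $r^{(n)}$ on $\fa^n$.
\end{proposition}

\begin{proof}
Let $s=r+r^{21}$. By \eqref{eq-blocks}, $r^{(n)}+(r^{(n)})^{21}=(s,-s,s,\ldots)$, which is invariant. Exchanging the first and third legs takes $\CYB(r)$ to $-\CYB(r^{21})$, so $\CYB(-r^{21})=0$. Invariance of $s$ gives $[s_{12},\,b_{13}+b_{23}]=0=[b_{12}+b_{13},\,s_{23}]$ for every $b$. Since $r$ and $-r^{21}$ differ by $s$, it follows that
\begin{equation}\label{eq-transitive}
C(a,b,b)=C(b,b,a)=\CYB(b)=0,\qquad a,b\in\{r,-r^{21}\}.
\end{equation}
Distinct summands of $\fa^n$ commute, so
\[
\CYB(r^{(n)})_{[i,j,k]}=C\bigl(r^{(n)}_{[i,j]},\ r^{(n)}_{[i,k]},\ r^{(n)}_{[j,k]}\bigr).
\]
If $(i,j)$ and $(j,k)$ fall under the same case of \eqref{eq-blocks}, then $(i,k)$ falls under that case too. Hence the middle argument always equals one of the outer two, and \eqref{eq-transitive} applies.
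\end{proof}

\section{Computation of the quotient Poisson structure}\label{s-proof}

\subsection{A telescoping sum}
Keep the notation of \S\ref{ss-theorem}, and let $\Phi=J_Z\circ\varpi_Z:G^n\to Y$. Fix $g=(g_1,\ldots,g_n)\in G^n$ and set $h_0=e$, $h_j=g_1\cdots g_j$, and $y_j=h_jQ_j$, so that $\Phi(g)=(y_1,\ldots,y_n)$. Put
\[
\Pi=\Phi\bigl(\pi_G^n(g)\bigr)\in\wedge^2\bigl(T_{y_1}(G/Q_1)\oplus\cdots\oplus T_{y_n}(G/Q_n)\bigr).
\]

\begin{lemma}\label{le-key}
For $j\geq k$, one has $\Pi_{[j,k]}=(\lam_{y_j}\ot\lam_{y_k})\bigl(\eta(h_k)\bigr)$.
\end{lemma}

\begin{proof}
Replacing $g_i$ by $\exp(tx)g_i$ fixes $y_j$ if $j<i$, and moves it to $\exp(t\Ad_{h_{i-1}}x)\,y_j$ if $j\geq i$. The bivector $\pi_G^n(g)$ is the sum over $i$ of $R_{g_i}\eta(g_i)$, placed in the $i$-th factor. So only the terms with $i\leq k$ contribute to the $(j,k)$ block, and
\[
\Pi_{[j,k]}=(\lam_{y_j}\ot\lam_{y_k})\Bigl(\sum_{i=1}^k\Ad_{h_{i-1}}\eta(g_i)\Bigr).
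\]
By \eqref{eq-cocycle}, $\Ad_{h_{i-1}}\eta(g_i)=\eta(h_i)-\eta(h_{i-1})$. The sum is therefore $\eta(h_k)$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
1) Since $\eta(h_k)=\sum_ix_i\ot\eta(h_k)^\#(\xi_i)$, Lemma \ref{le-key} and \eqref{eq-sigma} give, for $j\geq k$,
\[
\Pi_{[j,k]}=\sum_i\lam_{y_j}(x_i)\ot\lam_{y_k}\bigl(\eta(h_k)^\#(\xi_i)\bigr)=-(\sigma_{y_j}\ot\sigma_{y_k})(r_\fd).
\]
By Lemma \ref{le-skew}, $\Pi$ is the value at $\Phi(g)$ of the tensor field $-\sigma(r_\fd^{(n)})$. This field is thus related to the Poisson structure $\pi_G^n$ by the surjective map $\Phi$, so it is itself a Poisson structure. As $J_Z$ is a diffeomorphism, this proves both the existence of $\pi_Z$ and 1).

2) By Lemma \ref{le-coboundary}, $\eta(h_k)=\Ad_{h_k}r-r$. As $r\in\g\ot\q_k$, the term $\Ad_{h_k}r$ lies in $\g\ot\Ad_{h_k}\q_k=\g\ot\ker\lam_{y_k}$. Hence Lemma \ref{le-key} gives
\begin{equation}\label{eq-part2}
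\Pi_{[j,k]}=-(\lam_{y_j}\ot\lam_{y_k})(r),\qquad j\geq k,
\end{equation}
and 2) follows from Lemma \ref{le-skew}. \qed

\begin{remark}
By 1), the $(j,k)$ block of $J_Z(\pi_Z)$ depends only on $(y_j,y_k)$. So $J_Z(\pi_Z)$ projects to each factor and to each pair of factors of $Y$, which makes it a mixed product in the sense of \cite[Definition 1.1]{LM}. By Lemma \ref{le-key}, its projection to $G/Q_j$ is that of $\pi_G$. \hfill$\diamond$
\end{remark}

\begin{remark}\label{re-connected}
Part 2) fails for disconnected groups. Take $G=\mathbb{Z}\times\mathbb{R}^2$ and $\eta(m,v)=m\,e_1\wedge e_2$. This is a Poisson Lie group with $\delta_\g=0$, so $r=0$ is a quasitriangular structure. For $n=1$ and $Q_1=\{e\}$ one has $\lam(r)=0$, whereas $\pi_Z=\pi_G\neq0$. \hfill$\diamond$
\end{remark}

\section{Examples}

We finish by recovering the formulas for the four series of Poisson manifolds in \cite[\S1.3]{LM}. In this section $G$ is connected and $r$ is a quasitriangular structure of $(\g,\delta_\g)$. Any closed Lie subgroup $Q$ with $r\in\g\ot\q$ is then a Poisson Lie subgroup, since Lemma \ref{le-coboundary} gives $\eta(Q)\subset(\g\ot\q)\cap\wedge^2\g=\wedge^2\q$.

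\subsection{The case $Q_n=\{e\}$}
Let $\rho=r$ for odd $n$ and $\rho=-r^{21}$ for even $n$. For $Q_1=\cdots=Q_{n-1}$, the following is a restatement of \cite[Proposition 8.1]{LM}.

\begin{proposition}\label{pr-last}
If $Q_n=\{e\}$ and $r\in\g\ot\q_k$ for all $k<n$, then
\[
J_Z(\pi_Z)=-\lam(r^{(n)})+(0,\ldots,0,\rho^L).
\]
\end{proposition}

\begin{proof}
The proof of \eqref{eq-part2} applies whenever $k<n$. By skew-symmetry, as in Lemma \ref{le-skew}, $J_Z(\pi_Z)$ and $-\lam(r^{(n)})$ therefore agree outside the $(n,n)$ block. That block of $-\lam(r^{(n)})$ is $-\rho^R$. That block of $J_Z(\pi_Z)$ is $\pi_G$ by Lemma \ref{le-key}, and $\pi_G=\rho^L-\rho^R$ by Lemma \ref{le-coboundary}, because $\ad_x\rho=\ad_xr$ for all $x\in\g$.
\end{proof}

\subsection{Products of flag varieties}
Let $G$ be complex semi-simple, with opposite Borel subgroups $B$ and $B_-$ and with the Poisson structure $\rst^L-\rst^R$ given by the standard $r$-matrix $\rst\in\fb_-\ot\fb$. Theorem \ref{th-main}, 2) and Proposition \ref{pr-last} then describe the Poisson structures on
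\[
G\times_B\cdots\times_BG/B\qquad\text{and}\qquad G\times_B\cdots\times_BG .
\]
By \eqref{eq-blocks}, the quasitriangular $r$-matrix $\rst^{(2)}$ lies in $(\g\oplus\g)\ot(\fb\oplus\fb_-)$. So the same two results apply with $(G,B,\rst)$ replaced by $(G\times G,\,B\times B_-,\,\rst^{(2)})$, which gives the other two series.

\end{document}
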